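\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\proofname}{\textbf{\textup{Proof}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathcal{S}}

\begin{document}
\title[]{A short proof of soliton resolution for the radial defocusing
energy critical wave equation with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
We give a short proof of the theorem of H.~Jia, B.~Liu and G.~Xu on the long
time behavior of radial solutions to the defocusing quintic wave equation with
a potential in three space dimensions. Integration along characteristics and
one weighted energy identity on light cones replace profile decompositions and
channels of energy. The proof also removes the genericity assumption: for every
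potential in their class the radial steady states are finite in number, and
each radial finite energy solution scatters to one of them.

\section{Introduction}

Fix $\beta>2$, and let $Y$ be the space of continuous radial functions $V$ on
$\R^3$ with $\sup_x(1+|x|)^{\beta}|V(x)|<\infty$. This note concerns real
radial solutions of
\begin{equation}\label{eq:main}
\partial_{tt}u-\Delta u-Vu+u^5=0\quad\text{in }(0,\infty)\times\R^3,
\end{equation}
with $V\in Y$. We write $\vec u=(u,\partial_tu)$. A steady state is a pair
$(u_c,0)$ with $u_c\in\dot H^1(\R^3)$ and $-\Delta u_c-Vu_c+u_c^5=0$. We shall
prove the following theorem.

\begin{theorem}\label{th:main}
Let $V\in Y$ be arbitrary.
\begin{enumerate}
\item[(a)] The set $\Sigma$ of radial steady states of \eqref{eq:main} is
finite.
\item[(b)] Let $(u_0,u_1)\in\dot H^1\times L^2$ be radial, and let $u$ be the
solution of \eqref{eq:main} with these data that belongs to
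$C([0,\infty),\dot H^1)\cap L^5_tL^{10}_x([0,T)\times\R^3)$ for all
$T<\infty$. Then there are $(u_c,0)\in\Sigma$ and a radial finite energy
solution $u^L$ of $\partial_{tt}u^L-\Delta u^L=0$ such that
\begin{equation}\label{eq:resolution}
\lim_{t\to\infty}\|\vec u(t)-(u_c,0)-\vec u^L(t)\|_{\dot H^1\times L^2}=0.
\end{equation}
\end{enumerate}
\end{theorem}

This contains the main theorem of Jia, Liu and Xu \cite[Theorem 1.1]{JLX}. They
proved that the distance from $\vec u(t)-\vec u^L(t)$ to $\Sigma$ tends to zero
for every $V\in Y$, and that (a) and (b) hold for $V$ in a dense open set
$\Omega\subset Y$. By Theorem \ref{th:main} one can take $\Omega=Y$. In
particular a continuum of radial steady states, a possibility left open in
\cite{JLX}, does not occur.

The solution in (b) is provided by the classical theory of the defocusing
equation \cite{Struwe,Gri,SS}, as recalled in \cite{JLX}. About this solution
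we use only that it is radial, that
$\vec u\in C([0,\infty),\dot H^1\times L^2)$, that \eqref{eq:main} holds in the
sense of distributions, and that the energy
\begin{equation}\label{eq:energy3d}
\int_{\R^3}\frac{(\partial_tu)^2}{2}+\frac{|\nabla u|^2}{2}
-\frac{Vu^2}{2}+\frac{u^6}{6}\,dx
\end{equation}
does not depend on $t$.

The proof in \cite{JLX}, which is the only earlier one known to us, follows the
channel of energy method of Duyckaerts, Kenig and Merle \cite{DKM}. It develops
a perturbation theory and a nonlinear profile decomposition in the presence of
$V$, relying on the global spacetime bounds for the equation without potential
\cite{BaGe}. It then shows that every profile other than a steady state sends
energy outside a light cone. This step requires solutions of the elliptic
equation with prescribed behavior at infinity, and a study of the growth of
supports. Generic finiteness of $\Sigma$ comes from a transversality theorem.
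The later papers \cite{JLSX1,JLSX2} construct center stable manifolds for
generic $V$, and channels of energy also underlie the related classification
results \cite{DY,DR}. For the focusing equation without potential there is
another approach, based on virial identities; see \cite{JL} and the references
there.

Our argument runs as follows. The function $w=ru$ solves a wave equation on the
half line whose source term is $O(r^{-3/2})$. Integration along characteristics
therefore produces the radiation field $G$ at once. Let $\psi(s,r)=w(s+r,r)$ be
the restriction of $w$ to the outgoing cone $t-r=s$. The key estimate is
\begin{equation}\label{eq:key}
\lim_{R\to\infty}\ \sup_{s\ge0}\int_R^\infty(\partial_r\psi)^2(s,r)\,dr=0.
\end{equation}
It follows from a multiplier identity with a weight that moves toward the
origin, and it is used twice. First, it makes the nonlinearity small at large
$r$, uniformly in time. A Gronwall argument then shows that any limit of time
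translates of $w$ equals its own time translates, and so is a steady state.
Second, it shows that the energy on the cones approaches the energy of this
steady state along a sequence of cones. The rest of the energy is carried by
$G$, and hence weak convergence improves to \eqref{eq:resolution}. Part (a)
holds because $\Sigma$ is compact and is locally the zero set of an analytic
function of one real variable.

Compared with \cite{JLX}, we need no Strichartz estimate, perturbation lemma,
scattering theorem, profile decomposition, channel of energy inequality or
transversality theorem once the solution is given. Apart from basic real and
functional analysis, the only result we quote is the analytic inverse function
theorem.

Several ideas are borrowed. The construction of $G$ along characteristics and
the identity \eqref{eq:inward} for the inward energy appear in Shen's work
\cite{Shen} on subcritical equations without potential. Weighted estimates for
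$\partial_r\psi$ on outgoing cones are the $r^p$ method of Dafermos and
Rodnianski \cite{DaRo}, applied to defocusing equations by Yang \cite{Yang}.
The weight $\min(r,\delta)$ is that of the Morawetz estimate of Perthame and
Vega \cite{PV}. The principle that solutions without radiation are stationary
is central to \cite{DKM,JLX}. Passing to limits of time translates, and using
analyticity to make the set of equilibria discrete, go back to Komech's work on
one dimensional wave equations with a localized nonlinearity \cite{Kom}; see
also the survey \cite{KK}. What we add is the uniform estimate \eqref{eq:key},
its two uses, and part (a).

Section 2 contains the reduction to one dimension and the energy flux identity.
The free wave is constructed in Section 3. In Section 4 we prove \eqref{eq:key}
and identify the limits of $w$, and in Section 5 we finish the proof. Part (a)
is proved in the Appendix, which does not use the dynamics.

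\section{Some preliminary lemmas}

Decreasing $\beta$, we may assume $2<\beta\le3$. Constants $C$ depend only on
$\beta$, $V$ and the solution. Unless limits are shown, integrals in $r$ are
over $(0,\infty)$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2(0,\infty)$. Subscripts $t,r,s$ denote derivatives. Note that
$\int r|V|\,dr<\infty$.

Let $H$ be the Hilbert space of continuous functions $\phi$ on $[0,\infty)$
with $\phi(0)=0$ and $\|\phi\|_H:=\|\phi'\|<\infty$. The space
$C_c^\infty(0,\infty)$ is dense in $H$. Up to the factor $\sqrt{4\pi}$,
multiplication by $r=|x|$ is an isometry from the radial functions in
$\dot H^1\times L^2(\R^3)$ onto $H\times L^2(0,\infty)$. The inequalities of
Cauchy--Schwarz, Hardy and H\"older give
\begin{gather}
|\phi(r)-\phi(\rho)|\le|r-\rho|^{1/2}\|\phi\|_H,\qquad
\|\phi/r\|\le2\|\phi\|_H,\label{eq:hardy}\\
\int|V|\phi^2\,dr\le C\Big(\int\frac{\phi^6}{r^4}\,dr\Big)^{1/3}.
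\label{eq:holder}
\end{gather}
By \eqref{eq:hardy}, a bounded sequence in $H$ has a locally uniformly
convergent subsequence. If $\phi_n$ is bounded in $H$ and $\phi_n\to\phi$
locally uniformly, then $\phi_n\rightharpoonup\phi$ in $H$, and dominated
convergence and Fatou's lemma give
\begin{equation}\label{eq:fatou}
\lim_{n\to\infty}\int V\phi_n^2\,dr=\int V\phi^2\,dr,\qquad
\liminf_{n\to\infty}\int\frac{\phi_n^6}{r^4}\,dr\ge\int\frac{\phi^6}{r^4}\,dr.
\end{equation}
Set
\begin{gather*}
f(r,y)=V(r)y-\frac{y^5}{r^4},\qquad U(r,y)=\frac{y^6}{6r^4}-\frac{V(r)y^2}{2},\\
J(\phi)=\int\frac{(\phi')^2}{2}+U(r,\phi)\,dr.
\end{gather*}
By \eqref{eq:hardy}, $J$ is a continuous polynomial on $H$. Its set of critical
points is
\[
\St=\{\phi\in H:\ -\phi''=f(r,\phi)\text{ on }(0,\infty)\},
\]
and $\Sigma=\{(\phi/r,0):\phi\in\St\}$.

Now let $u$ be as in Theorem \ref{th:main}, and put
\[
w=ru,\qquad a=w_r+w_t,\qquad b=w_r-w_t,\qquad F=f(r,w).
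\]
Then $a,b\in C([0,\infty),L^2)$, and in the quadrant $t,r>0$ equation
\eqref{eq:main} becomes
\begin{equation}\label{eq:transport}
(\partial_t-\partial_r)a=F,\qquad(\partial_t+\partial_r)b=-F.
\end{equation}
The energy \eqref{eq:energy3d}, divided by $4\pi$, is
\[
E=\int e(t,r)\,dr,\qquad e=\frac{a^2+b^2}{4}+U(r,w).
\]

\begin{lemma}\label{lm:basic}
The pair $(w(t),w_t(t))$ is bounded in $H\times L^2$, and $w$ is uniformly
H\"older continuous of order $1/2$ on $[0,\infty)^2$. Moreover
\begin{equation}\label{eq:pointwise}
|w|\le Cr^{1/2},\qquad|U(r,w)|\le Cr^{-1},\qquad|F|\le Cr^{-3/2},
\end{equation}
and for every $t\ge0$ and almost every $r>0$,
\begin{equation}\label{eq:a}
a(t,r)=a(0,t+r)+\int_r^{t+r}F(t+r-\rho,\rho)\,d\rho.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:holder} we have $\int U(r,w)\,dr\ge-C$, so conservation of energy
gives the first claim. Then \eqref{eq:hardy} gives \eqref{eq:pointwise} and
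H\"older continuity in $r$. If $d=|t-t'|>0$, averaging over $[r,r+d]$ gives
\[
|w(t,r)-w(t',r)|\le Cd^{1/2}+d^{-1/2}\|w(t)-w(t')\|\le Cd^{1/2}.
\]
Formula \eqref{eq:a} is the integrated form of the first equation in
\eqref{eq:transport}.
\end{proof}

For $s\in\R$ write $s_\pm=\max(\pm s,0)$, and define
\[
\psi(s,r)=w(s+r,r),\qquad r\ge s_-.
\]
The integral in \eqref{eq:a} is continuous for $r>0$. So \eqref{eq:a} defines
$a(s+r,r)$ for every $s$, as an $L^2_{\rm loc}$ function of $r>s_-$ that
depends continuously on $s$. The equality $\psi_r(s,r)=a(s+r,r)$ holds for
almost every $s$, and hence for every $s$.

Since $F$ is continuous for $r>0$, mollification shows that the equations
\eqref{eq:transport} may be multiplied by $a$ and $b$:
\begin{equation}\label{eq:squares}
(\partial_t-\partial_r)\frac{a^2}{2}=aF,\qquad
(\partial_t+\partial_r)\frac{b^2}{2}=-bF.
\end{equation}
These observations justify the integrations by parts below for finite energy
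solutions.

\begin{lemma}\label{lm:flux}
For $s\in\R$ and $T>s_+$,
\begin{equation}\label{eq:flux}
\int_{T-s}^\infty e(T,r)\,dr
+\int_{s_-}^{T-s}\Big(\frac{\psi_r^2}{2}+U(r,\psi)\Big)(s,r)\,dr
=\int_{s_-}^\infty e(s_+,r)\,dr.
\end{equation}
In particular $\|\psi(s)\|_H\le C$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Adding the identities \eqref{eq:squares} gives
$\partial_te=\frac14\partial_r(a^2-b^2)$. Integrate this over
$\{s_++\varepsilon<t<T,\ r>t-s\}$. The flux through the side $r=t-s$ is
$e+\frac14(a^2-b^2)=\frac12a^2+U$. It is the sum of a nonnegative function and
of $-V\psi^2/2$, which is bounded by the integrable function $Cr|V|$. So we may
let $\varepsilon\to0$, and we obtain \eqref{eq:flux}. Since
$\int|e(t,r)|\,dr\le C$, the last claim follows by letting $T\to\infty$.
\end{proof}

\section{Construction of free wave}

\begin{lemma}\label{lm:radiation}
There is $G\in L^2(\R)$ such that for every $t\ge0$ and almost every $r>0$,
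\begin{equation}\label{eq:b}
b(t,r)=G(t-r)+\int_r^\infty F(t-r+\rho,\rho)\,d\rho.
\end{equation}
Moreover $\langle b(t),G(t-\cdot)\rangle\to\|G\|_{L^2(\R)}^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:pointwise} the integral converges and is $O(r^{-1/2})$. By
\eqref{eq:transport}, its difference with $b$ is annihilated by
$\partial_t+\partial_r$. This gives \eqref{eq:b} with
$G\in L^2_{\rm loc}(\R)$. The functions $s\mapsto b(t,t-s)$, extended by zero
for $s>t$, are bounded in $L^2(\R)$. By \eqref{eq:b} they tend to $G$ in
$L^2_{\rm loc}$ as $t\to\infty$. Hence $G\in L^2(\R)$ and they tend to $G$
weakly in $L^2(\R)$, which gives the last claim.
\end{proof}

We define the free wave $u^L=w^L/r$ by
\begin{equation}\label{eq:freewave}
w^L(t,r)=\frac12\int_{t-r}^{t+r}G(s)\,ds,\quad\text{so that}\quad
w^L_r\pm w^L_t=G(t\pm r).
\end{equation}
It has finite energy. The next lemma says that the energy which never crosses a
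given cone is accounted for by $G$.

\begin{lemma}\label{lm:balance}
For every $s\ge0$ we have $E\le J(\psi(s))+\frac14\|G\|_{L^2(\R)}^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:flux},
\[
E-J(\psi(s))=\lim_{T\to\infty}\int_{T-s}^\infty e(T,r)\,dr.
\]
Fix $L>0$ and split the integral at $r=T+L$. The interval $(T-s,T+L)$ has fixed
length. On it, by \eqref{eq:pointwise}, \eqref{eq:a} and \eqref{eq:b}, the
functions $U$, $a-a(0,T+r)$ and $b-G(T-r)$ tend to zero uniformly. As
$a(0)\in L^2$, we get
\[
\lim_{T\to\infty}\int_{T-s}^{T+L}e(T,r)\,dr=\frac14\int_{-L}^sG^2
\le\frac14\|G\|_{L^2(\R)}^2.
\]
For the other part, \eqref{eq:flux} with $-L$ in place of $s$ gives
\[
\int_{T+L}^\infty e(T,r)\,dr\le\int_L^\infty\big(e(0,r)+Cr|V|\big)\,dr.
\]
The right side tends to zero as $L\to\infty$.
\end{proof}

\section{Weighted energy inequalities on light cones}

The following lemma is the main estimate.

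\begin{lemma}\label{lm:tight}
We have
\begin{equation}\label{eq:infinity}
\lim_{R\to\infty}\ \sup_{S\ge0}\int_R^\infty\psi_r^2(S,r)\,dr=0,
\end{equation}
and, for all $S\ge0$ and $\delta>0$,
\begin{equation}\label{eq:origin}
\int_S^{S+1}\!\!\int_0^\delta\psi_r^2\,dr\,ds\le C\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\psi^6/(6r^4)$. In the coordinates $(s,r)=(t-r,r)$ the operator
$\partial_t-\partial_r$ becomes $2\partial_s-\partial_r$. Since
$\psi^5\psi_r/r^4=P_r+4P/r$, the first identity in \eqref{eq:squares} reads
\begin{equation}\label{eq:inward}
\partial_s(\psi_r^2)+\partial_r\Big(P-\frac{\psi_r^2}{2}\Big)+\frac{4P}{r}
=V\psi\psi_r.
\end{equation}
Let $0\le s_1<s_2$, and let $m(s,r)\ge0$ be a bounded Lipschitz function on
$[s_1,s_2]\times[0,\infty)$ with $m(s,0)=0$. Multiplying \eqref{eq:inward} by
$m$ and integrating, we obtain
\begin{multline}\label{eq:weighted}
\Big[\int m\psi_r^2\,dr\Big]_{s_1}^{s_2}
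+\int_{s_1}^{s_2}\!\!\int\Big(\frac{m_r}{2}-m_s\Big)\psi_r^2
+\Big(\frac{4m}{r}-m_r\Big)P\,dr\,ds\\
=\int_{s_1}^{s_2}\!\!\int mV\psi\psi_r\,dr\,ds
\le C\int_{s_1}^{s_2}\sup_{r>0}\big(mr|V|\big)\,ds.
\end{multline}
The inequality uses $\|\psi/r\|\,\|\psi_r\|\le C$, which follows from Lemma
\ref{lm:flux} and \eqref{eq:hardy}. There are no boundary terms at $r=0$ or
$r=\infty$. Indeed, insert a cutoff $\chi_\varepsilon(r)$ that equals $1$ on
$[\varepsilon,1/\varepsilon]$, is compactly supported in $(0,\infty)$, and
satisfies $|\chi_\varepsilon'|\le C/r$. Then $m\chi_\varepsilon'$ tends to zero
boundedly, while $\psi_r^2+P$ is integrable on the strip.

To prove \eqref{eq:infinity}, take $[s_1,s_2]=[0,S]$ and
\[
m=\min(r/\lambda,1)^2,\qquad\lambda=\lambda(s)=R+\frac{S-s}{2}.
\]
For $r<\lambda$ we have $m_r=2m/r$ and $m_s=m/\lambda\le m/r$. For $r>\lambda$
both derivatives vanish. So the double integral on the left of
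\eqref{eq:weighted} is nonnegative. Since $2<\beta\le3$, we also have
$mr|V|\le C\lambda^{1-\beta}$ and
$\int_0^S\lambda^{1-\beta}\,ds\le CR^{2-\beta}$. Therefore
\[
\int_R^\infty\psi_r^2(S,r)\,dr
\le\int\min(r/R,1)^2\,\psi_r^2(0,r)\,dr+CR^{2-\beta}.
\]
The right side does not depend on $S$ and tends to zero as $R\to\infty$.

To prove \eqref{eq:origin}, take $[s_1,s_2]=[S,S+1]$ and $m=\min(r,\delta)$.
The first term and the right side of \eqref{eq:weighted} are $O(\delta)$. The
coefficient of $P$ is nonnegative, and that of $\psi_r^2$ is
$\frac12\mathbf 1_{\{r<\delta\}}$.
\end{proof}

We can now identify the limit points of $w(t)$.

\begin{theorem}\label{th:limits}
Every sequence $t_n\to\infty$ has a subsequence along which $w(t_n)$ converges
locally uniformly on $[0,\infty)$ to some $\phi\in\St$. This limit satisfies
\begin{equation}\label{eq:phi}
\phi'(r)=\int_r^\infty f(\rho,\phi(\rho))\,d\rho.
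\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lm:basic} and the Arzel\`a--Ascoli theorem, along a subsequence
$w(t_n+t,r)\to W(t,r)$ locally uniformly on $\R\times[0,\infty)$. The limit is
uniformly H\"older continuous, and $W(t)\in H$ for each $t$. Replace $t$ by
$t_n+t$ in \eqref{eq:a} and \eqref{eq:b}. The terms $a(0,t_n+t+r)$ and
$G(t_n+t-r)$ tend to zero in $L^2_{\rm loc}$. By \eqref{eq:pointwise} and
dominated convergence, we obtain for $r>0$
\begin{equation}\label{eq:limit}
(W_r\pm W_t)(t,r)=\int_r^\infty f\big(\rho,W(t\pm(r-\rho),\rho)\big)\,d\rho.
\end{equation}
Hence $W$ is $C^1$ for $r>0$, and $|W_t|\le Cr^{-1/2}$.

Let $\eta(r)=\sup_{s\ge0}|\psi(s,r)|$. For $r>R$ we have
\[
\eta(r)\le CR^{1/2}
+r^{1/2}\sup_{s\ge0}\Big(\int_R^\infty\psi_r^2(s,\rho)\,d\rho\Big)^{1/2},
\]
so \eqref{eq:infinity} gives $\eta(r)=o(r^{1/2})$ as $r\to\infty$. Thus the
function $q=|V|+5\eta^4/r^4$, which is continuous on $(0,\infty)$, is
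$o(r^{-2})$ at infinity. Since $W(t,r)=\lim\psi(t_n+t-r,r)$, we have
$|W(t,r)|\le\eta(r)$ for all $t\in\R$. Note that $|\partial_yf(r,y)|\le q(r)$
for $|y|\le\eta(r)$.

Fix $\tau>0$, and set
\[
h(t,r)=W(t+\tau,r)-W(t,r),\qquad M(r)=\sup_{t\in\R}|h(t,r)|.
\]
Then $M$ is continuous and $M(r)\le C\tau r^{-1/2}$. Averaging the two
identities \eqref{eq:limit} and taking differences in $t$, we find
$|h_r(t,r)|\le\int_r^\infty qM\,d\rho$. Since $h(t,r)\to0$ as $r\to\infty$, one
more integration gives
\begin{equation}\label{eq:volterra}
M(r)\le\int_r^\infty\rho\,q(\rho)M(\rho)\,d\rho.
\end{equation}
Choose $R$ so that $\rho^2q(\rho)\le\frac14$ for $\rho\ge R$, and let
$A=\sup_{r\ge R}r^{1/2}M(r)<\infty$. For $r\ge R$, \eqref{eq:volterra} gives
\[
M(r)\le\frac A4\int_r^\infty\rho^{-3/2}\,d\rho=\frac A2\,r^{-1/2}.
\]
So $A=0$. Gronwall's inequality, applied to \eqref{eq:volterra} on compact
subintervals of $(0,R]$, now gives $M\equiv0$.

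As $\tau$ is arbitrary, $W(t,r)=\phi(r)$ for some $\phi\in H$. Then
\eqref{eq:limit} reduces to \eqref{eq:phi}, and differentiating shows that
$\phi\in\St$.
\end{proof}

\section{Proof of main result}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{th:main}}}]
Part (a) is Theorem \ref{th:finite} in the Appendix. We prove (b) in three
steps.

\smallskip\noindent{\it Step 1: local convergence.}
Give $C([0,\infty))$ the metrizable topology of locally uniform convergence. In
this space the curve $t\mapsto w(t)$ is continuous and has precompact range, so
its set of limit points as $t\to\infty$ is connected. By Theorem
\ref{th:limits} this set lies in $\St$, which is finite. Hence
$w(t)\to\phi$ locally uniformly for a single $\phi\in\St$, and $\phi$
satisfies \eqref{eq:phi}.

\smallskip\noindent{\it Step 2: no energy is missing.}
We claim that
\begin{equation}\label{eq:balance}
E\le J(\phi)+\frac14\|G\|_{L^2(\R)}^2.
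\end{equation}
By \eqref{eq:a},
\[
\psi_r(s,r)=a(0,s+2r)+\int_r^{s+2r}F(s+2r-\rho,\rho)\,d\rho.
\]
As $s\to\infty$, the first term tends to zero in $L^2$. The second is bounded
by $Cr^{-1/2}$. It tends to $\phi'(r)$ for each $r>0$, by Step 1,
\eqref{eq:phi} and dominated convergence. So $\psi_r(s)\to\phi'$ in
$L^2(\delta,R)$ whenever $0<\delta<R<\infty$. Lemma \ref{lm:tight} controls the
regions $r<\delta$ and $r>R$ uniformly in $S$, and therefore
\[
\lim_{S\to\infty}\int_S^{S+1}\|\psi(s)-\phi\|_H^2\,ds=0.
\]
Thus $\psi(s_n)\to\phi$ in $H$ for some sequence $s_n\to\infty$. Now
\eqref{eq:balance} follows from Lemma \ref{lm:balance} and the continuity
of $J$.

\smallskip\noindent{\it Step 3: strong convergence.}
Let $g(t,r)=G(t-r)$ for $r>0$. As $t\to\infty$ we have
$g(t)\rightharpoonup0$ in $L^2$ and $\|g(t)\|\to\|G\|_{L^2(\R)}$. By Lemma
\ref{lm:radiation}, $\langle b,g\rangle\to\|G\|_{L^2(\R)}^2$. By Step 1,
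$a+b=2w_r\rightharpoonup2\phi'$. Expanding the squares, we find
\begin{align*}
&\|a-\phi'\|^2+\|b-\phi'-g\|^2\\
&\quad=\|a\|^2+\|b\|^2-2\|\phi'\|^2-\|G\|_{L^2(\R)}^2+o(1)\\
&\quad=4\Big(E-J(\phi)-\frac14\|G\|_{L^2(\R)}^2\Big)
+4\int U(r,\phi)-U(r,w(t))\,dr+o(1).
\end{align*}
The first term is nonpositive by \eqref{eq:balance}, and the second has
nonpositive upper limit by \eqref{eq:fatou}. So the left side tends to zero.
Finally let $u_c=\phi/r$, and let $u^L$ be given by \eqref{eq:freewave}. The
square of the norm in \eqref{eq:resolution} equals
\[
2\pi\big(\|a-\phi'-G(t+\cdot)\|^2+\|b-\phi'-g\|^2\big).
\]
Since $\|G(t+\cdot)\|\to0$, this tends to zero.
\end{proof}

\section{Appendix. The set of steady states}

We use the analytic inverse function theorem \cite[Chapter 4]{BT}: if a real
analytic map between Banach spaces has an invertible derivative at a point,
then it maps a neighborhood of that point bijectively onto an open set, and the
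inverse is real analytic.

\begin{theorem}\label{th:finite}
For every $V\in Y$ the set $\St$ is finite.
\end{theorem}

\begin{proof}
{\it Step 1: $\St$ is compact in $H$.}
Every $\phi\in\St$ satisfies $J'(\phi)\phi=0$, that is,
\begin{equation}\label{eq:nehari}
\|\phi\|_H^2=\int V\phi^2\,dr-\int\frac{\phi^6}{r^4}\,dr.
\end{equation}
By \eqref{eq:holder}, $\St$ is bounded. So any sequence in $\St$ has a
subsequence $\phi_n$ that converges weakly and locally uniformly. Passing to
the limit in the differential equation shows that the limit $\phi$ lies in
$\St$. By \eqref{eq:nehari} and \eqref{eq:fatou},
$\limsup\|\phi_n\|_H\le\|\phi\|_H$. Hence $\phi_n\to\phi$ in $H$.

\smallskip\noindent{\it Step 2: a local coordinate.}
Fix $R>0$ such that $r^2|V(r)|\le\frac18$ for $r\ge R$, and consider the
continuous polynomial map
\[
\Phi:H\to H\times\R,\qquad\Phi(\phi)=(\nabla J(\phi),\phi(R)).
\]
We claim that $D\Phi(\phi)$ has a bounded left inverse for every $\phi\in H$.
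We have $D\Phi(\phi)h=(h-Kh,h(R))$, where
\[
\langle Kh,k\rangle_H=\int Qhk\,dr,\qquad Q=V-\frac{5\phi^4}{r^4}.
\]
By \eqref{eq:hardy}, $rQ$ is integrable. If $h_n\rightharpoonup0$ in $H$, then
$\|Kh_n\|_H\le\int r^{1/2}|Qh_n|\,dr\to0$ by dominated convergence. So $K$ is
compact, and $D\Phi(\phi)$ has closed range. It remains to see that
$D\Phi(\phi)$ is injective. Suppose $h=Kh$ and $h(R)=0$. Then
$k=h\mathbf 1_{(R,\infty)}$ belongs to $H$, and Hardy's inequality gives
\[
\|k\|_H^2=\langle h,k\rangle_H=\int Qk^2\,dr
\le\frac18\|k/r\|^2\le\frac12\|k\|_H^2.
\]
So $h=0$ on $[R,\infty)$. Since $h$ solves the linear equation $-h''=Qh$ on
$(0,\infty)$, it vanishes identically. This proves the claim.

\smallskip\noindent{\it Step 3: conclusion.}
Suppose $\St$ is infinite. By Step 1 its accumulation points form a nonempty
compact subset of $\St$. Choose an accumulation point $\phi_*$ for which
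$c_*=\phi_*(R)$ is largest. Let $\Lambda$ be a bounded left inverse of
$D\Phi(\phi_*)$. The derivative of $\Lambda\Phi:H\to H$ at $\phi_*$ is the
identity, so $\Lambda\Phi$ has an analytic local inverse $\Psi$. For $c$ near
$c_*$ define the analytic curve
\[
\gamma(c)=\Psi(\Lambda(0,c)).
\]
Every $\phi\in\St$ near $\phi_*$ satisfies $\Phi(\phi)=(0,\phi(R))$, and hence
$\phi=\gamma(\phi(R))$.

Take $\phi_n\in\St\setminus\{\phi_*\}$ with $\phi_n\to\phi_*$. Then
$c_n=\phi_n(R)\to c_*$. For large $n$ we have $\phi_n=\gamma(c_n)$, so
$c_n\ne c_*$, and the analytic function $c\mapsto\Phi(\gamma(c))-(0,c)$
vanishes at $c_n$. It therefore vanishes on an open interval around $c_*$. On
this interval $\gamma(c)\in\St$ and $\gamma(c)(R)=c$. Thus each $\gamma(c)$ is
an accumulation point of $\St$, and taking $c>c_*$ contradicts the choice
of $\phi_*$.
\end{proof}

\noindent{\bf Remark.}
The theorem does not assert that the steady states are nondegenerate, so it
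does not replace the hyperbolicity assumption in \cite{JLSX1,JLSX2}. It also
says nothing about nonradial steady states, which the transversality argument
in the appendix of \cite{JLX} covers for generic $V$.

\end{document}
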